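\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\gH{\mathfrak{H}}
\newcommand\gt{\mathfrak{t}}
\newcommand\I{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}

\title{Critical points of periodic indefinite Sturm--Liouville operators
via a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
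A theorem of Kostenko determines when $0$ is a critical point of a
$J$-positive operator $L=\frac1\omega\bigl(-\frac{d^2}{dx^2}+q\bigr)$ with
periodic coefficients, and states that this critical point is always singular.
We prove the theorem, under its original hypotheses, from the Poincar\'e
inequality on one period. Neither the Floquet discriminant nor a direct integral
is needed, and the proof gives an explicit lower bound for the norms of the
spectral projections near $0$. We also reduce the question of regularity at
$\infty$ to the Dirichlet problem on one period.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq:SL}
-y''+q(x)y=z\,\omega(x)y,\qquad x\in\R,
\end{equation}
where $q,\omega\in L^1_{\loc}(\R)$ are real and $2\pi$-periodic, and
$\omega\ne0$ almost everywhere. In the Hilbert space $\gH=L^2(\R,|\omega|)$ it
gives rise to the operator
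\begin{equation}\label{eq:L}
Lf=\frac{-f''+qf}{\omega},\qquad
\dom(L)=\{f\in\gH:\ f,f'\in AC_{\loc}(\R),\ Lf\in\gH\}.
\end{equation}
Let $J$ be multiplication by $\sgn\omega$. The operator $A=JL$ is self-adjoint
\cite[Chapter~12]{We}. We always suppose that $L$ is \emph{$J$-positive}, that
is, $(Af,f)>0$ for all nonzero $f\in\dom(L)$.

By Langer's theory \cite{La}, a $J$-positive operator with nonempty resolvent
set has a spectral function $E$. It is similar to a self-adjoint operator unless
$E$ is unbounded near $0$ or near $\infty$, in which case that point is called a
singular critical point. For differential operators, the point $\infty$ was
studied in \cite{Cu,CL,Fl,Pa,Py}, among other papers. At the point $0$ both
kinds of behaviour occur. \'Curgus and Najman \cite{CN} proved regularity for
$-(\sgn x)\,d^2/dx^2$, and Karabash and Kostenko \cite{KK} found singular
examples.

Periodic indefinite problems were considered by Daho and Langer \cite{DL}. For
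the operator \eqref{eq:L}, the behaviour at $0$ was settled by Kostenko
\cite[Theorem~3.8]{Ko}: \emph{the point $0$ is critical exactly when
$-y''+qy=0$ has a nonzero real $2\pi$-periodic solution $u$ with
$\int_0^{2\pi}u^2\omega\,dx=0$, and it is then singular.} His proof describes
the spectrum near $0$ through the first two derivatives of the Floquet
discriminant and finds a Jordan chain of the periodic boundary value problem.
It then carries the resulting growth of the resolvent over to $L$, using the
Gelfand transform and the continuity of the fibre resolvents. Philipp \cite{Ph}
later characterized all finite spectral singularities without assuming
$J$-positivity. He also uses the discriminant and the Gelfand transform,
together with local spectral theory in Krein spaces.

We give a proof of Kostenko's theorem (Theorem~\ref{th:main}) that needs none of
these tools. The idea is that a function of small energy is, on each period,
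close to a multiple of the periodic ground state $u$. For such a function the
ratio $(Jf,f)/\|f\|^2$ is close to
$\mu=\int_0^{2\pi}u^2\omega\big/\int_0^{2\pi}u^2|\omega|$. Applying this to a
vector in the range of $E(\Delta)$, we get
\[
|\mu|+\|E(\Delta)\|^{-1}\le C\eps
\]
for every compact interval $\Delta\subset[-\eps,\eps]\setminus\{0\}$ such that
$E(\Delta)\neq0$ and $\mu z\le0$ on $\Delta$. As $\eps\to0$, the first term
gives the condition for $0$ to be critical, and the second term gives the
singularity.

The ingredients are classical. The substitution $f=uh$ goes back to Jacobi.
Comparing a periodic weight with its mean by a Poincar\'e inequality on each
cell is a standard device in homogenization; for sign-changing weights, and the
special role of mean zero, see Nazarov, Pankratova and Piatnitski \cite{NPP}.
Our contribution is to apply this comparison on the spectral subspaces of $L$.

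Section~\ref{sec:pre} recalls the spectral function and the ground state
representation. Subsection~\ref{ss:poin} contains the comparison inequality, and
the theorem is proved in Subsection~\ref{ss:zero}. The rest is supplementary.
In Subsection~\ref{ss:sim} we remove the direct integral from the treatment of
$\infty$ and of the similarity problem as well, and Subsection~\ref{ss:ex}
gives an example.

\medskip
\textbf{Notation.} The inner product and norm of $\gH$ are $(\cdot,\cdot)$ and
$\|\cdot\|$, and $[f,g]=(Jf,g)=\int_\R f\overline g\,\omega\,dx$. We write
$\sigma(\cdot)$ for the spectrum and $\rho(\cdot)$ for the resolvent set. We put
$\R_\pm=\{x:\pm x>0\}$ and $I_n=[2\pi n,2\pi(n+1))$ for $n\in\Z$.

\section{Preliminaries}\label{sec:pre}

\subsection{The spectral function}\label{ss:E}

The facts in this subsection are due to Langer \cite[Chapter~II]{La} and are
summarized in \cite[Section~2]{PT}. They hold for every operator $L$ such that
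$JL$ is self-adjoint and positive and $\rho(L)\ne\emptyset$, and they do not
involve periodicity. For \eqref{eq:L} we check that $\rho(L)\neq\emptyset$ in
Lemma~\ref{lem:res}.

The spectrum of $L$ is real. The spectral function assigns to each bounded
interval $\Delta$ with nonzero endpoints a bounded projection $E(\Delta)$,
symmetric with respect to $[\cdot,\cdot]$. It is additive, satisfies
$E(\Delta\cap\Delta')=E(\Delta)E(\Delta')$, and has the following property.
\begin{itemize}
\item[(E1)] If $\Delta\subset\R_\pm$ is a compact interval, then
$E(\Delta)\gH\subset\dom(L)$ is a Hilbert space with inner product
$\pm[\cdot,\cdot]$, in which $L$ acts as a self-adjoint operator with spectrum
in $\Delta$. If the interior of $\Delta$ meets $\sigma(L)$, then
$E(\Delta)\ne0$.
\end{itemize}
The point $0$ is \emph{critical} if $[f,f]$ takes both signs on
$E([-\eps,\eps])\gH$ for every $\eps>0$. Since $\ker L=\{0\}$, the subspaces in
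(E1) span a dense subspace of $\gH$. This has the following standard consequence
(see \cite[Lemma~2.1 and Remark~3.2]{PT}).
\begin{itemize}
\item[(E2)] The point $0$ is not an isolated point of $\sigma(L)$. If it is
critical, then $\sigma(L)$ accumulates at $0$ from both sides.
\end{itemize}
The point $0$ is a \emph{singular critical point} if
$\sup_{\Delta\subset[-\eps,\eps]}\|E(\Delta)\|=\infty$ for every $\eps>0$. Such
a point is indeed critical: if $\pm[f,f]\ge0$ on $E([-\eps,\eps])\gH$, then
$0\le\pm JE(\Delta)\le\pm JE([-\eps,\eps])$ for $\Delta\subset[-\eps,\eps]$, and
the supremum is finite. Likewise, $\infty$ is a singular critical point if $E$
is unbounded in every neighbourhood of $\infty$. The operator $L$ is similar to
a self-adjoint operator if and only if neither $0$ nor $\infty$ is a singular
critical point.

\subsection{The ground state}\label{ss:gs}

The definite problem $-y''+qy=\lambda|\omega|y$ on $[0,2\pi]$ with periodic
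boundary conditions has discrete spectrum and a lowest eigenvalue $\lambda_0$.
This eigenvalue is simple and its eigenfunction $u$ has no zeros
\cite[Chapter~13]{We}. We extend $u$ periodically, normalize it by $u>0$ and
$\int_0^{2\pi}u^2|\omega|\,dx=1$, and set
\begin{equation}\label{eq:mu}
\mu=\int_0^{2\pi}u^2\omega\,dx\in[-1,1],\qquad
\kappa=\int_0^{2\pi}\frac{dx}{u^2}.
\end{equation}
Define
\[
\gt[f]=\int_\R u^2\,|(f/u)'|^2\,dx,\qquad
\dom(\gt)=\{f\in\gH\cap AC_{\loc}(\R):\ \gt[f]<\infty\},
\]
and let $\gt[f,g]$ be the corresponding sesquilinear form. The next lemma is the
well-known ground state representation; we include its proof for completeness.

\begin{lemma}\label{lem:gs}
The form $\gt$ is closed, its operator is $A-\lambda_0$, and
$\min\sigma(A)=\lambda_0$.
\end{lemma}

\begin{proof}
The domain of $\gt$ contains the dense set $uC_c^\infty(\R)$. If $uh_k$ is a
Cauchy sequence in the form norm, then $h_k'$ converges in $L^2(\R)$ and a
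subsequence of $h_k$ converges almost everywhere. Passing to the limit in
$h_k(x)-h_k(y)=\int_y^xh_k'$ shows that $\gt$ is closed.

Let $B\ge0$ be the operator of $\gt$ and let $f=uh\in\dom(B)$. Testing against
$uC_c^\infty(\R)$ shows that $u^2h'=uf'-u'f$ is locally absolutely continuous
and
\[
|\omega|\,Bf=-u^{-1}(uf'-u'f)'=-f''+(q-\lambda_0|\omega|)f .
\]
Thus $B\subset A-\lambda_0$, and equality holds because both operators are
self-adjoint. Finally, let $\eta\in C_c^\infty(\R)$ equal $1$ on $[0,2\pi]$ and
put $f_k(x)=u(x)\eta(x/k)$. Then $\|f_k\|^2\ge k$ and $\gt[f_k]=O(1/k)$, so
$0\in\sigma(B)$.
\end{proof}

In particular, $\lambda_0\ge0$. As in \cite{Ko}, let $L(0)$ be the operator
$\frac1\omega(-\frac{d^2}{dx^2}+q)$ in $L^2([0,2\pi],|\omega|)$ with periodic
boundary conditions. Multiplication by $\sgn\omega$ does not affect bounded
invertibility, so
\begin{equation}\label{eq:zero}
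0\in\sigma(L)\iff\lambda_0=0\iff0\in\sigma(L(0)).
\end{equation}
When these conditions hold, Lemma~\ref{lem:gs} gives
\begin{equation}\label{eq:form}
[Lf,g]=\gt[f,g],\qquad f\in\dom(L),\quad g\in\dom(\gt).
\end{equation}
In this case $\psi=u/u(0)$ is the only $2\pi$-periodic solution of $-y''+qy=0$
with $\psi(0)=1$. It is the Floquet solution denoted by $\psi_+(\cdot,0)$ in
\cite{Ko}.

\section{Critical points of the periodic operator}\label{sec:main}

\subsection{A Poincar\'e inequality}\label{ss:poin}

Let $e_n$ equal $u$ on $I_n$ and $0$ elsewhere. These functions are orthonormal
in $\gH$. Let $P$ be the orthogonal projection onto their closed linear span.

\begin{lemma}\label{lem:poin}
For every $f\in\dom(\gt)$,
\begin{gather}
\|f-Pf\|^2\le\kappa\,\gt[f],\label{eq:poin}\\
\bigl([f,f]-\mu\|f\|^2\bigr)^2\le16\kappa\,\|f\|^2\,\gt[f].\label{eq:comp}
\end{gather}
\end{lemma}

\begin{proof}
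Write $f=uh$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:osc}
|h(x)-h(2\pi n)|^2\le\kappa\int_{I_n}u^2|h'|^2,\qquad x\in I_n .
\end{equation}
Multiplying by $u^2|\omega|$ and integrating over $I_n$, we see that
$\int_{I_n}|f-h(2\pi n)u|^2|\omega|$ obeys the same bound. On $I_n$, the
function $Pf$ is the multiple of $u$ closest to $f$, so summation over $n$ gives
\eqref{eq:poin}.

Put $p=Pf$ and $S=J-\mu$. Then $\|S\|\le2$. Also $(Sp,p)=0$, because the $e_n$
live on disjoint intervals and $[e_n,e_n]=\mu$. Hence
\[
|(Sf,f)|=|(S(f-p),f)+(Sp,f-p)|\le4\,\|f\|\,\|f-p\|,
\]
and \eqref{eq:comp} follows from \eqref{eq:poin}.
\end{proof}

The next lemma serves only to ensure that $L$ has a spectral function. It is
known from Floquet theory (see, e.g., \cite{Ph}), but it also follows from
\eqref{eq:poin}.

\begin{lemma}\label{lem:res}
The resolvent set of $L$ is not empty.
\end{lemma}

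\begin{proof}
We may assume that $0\in\sigma(L)$, so that \eqref{eq:form} holds. Choose a real
$\varphi\in C_c^\infty(0,2\pi)$ with $\int_0^{2\pi}\varphi u^2\omega\,dx=1$ and
extend it periodically. For $p\in P\gH$ we then have $\varphi p\in\dom(\gt)$ and
\[
[p,\varphi p]=\|p\|^2,\qquad
\gt[\varphi p]=\|p\|^2\int_0^{2\pi}(u\varphi')^2\,dx .
\]
Let $z=\pm\I$, and suppose that $(L-z)f_k\to0$ for some $f_k\in\dom(L)$ with
$\|f_k\|=1$. Then $\gt[f_k]=\re\,[(L-z)f_k,f_k]\to0$. By \eqref{eq:poin}, the
vectors $p_k=Pf_k$ satisfy $f_k-p_k\to0$. Therefore
\[
z\|p_k\|^2=[zp_k,\varphi p_k]=[Lf_k,\varphi p_k]+o(1)
=\gt[f_k,\varphi p_k]+o(1)\to0,
\]
which contradicts $\|p_k\|\to1$. So the closed operator $L-\I$ and its adjoint
$J(L+\I)J$ are both bounded away from zero, and $\I\in\rho(L)$.
\end{proof}

\subsection{The point $0$}\label{ss:zero}

We now apply \eqref{eq:comp} on a spectral subspace.

\begin{proposition}\label{prop:key}
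Let $0\in\sigma(L)$. Let $\Delta\subset[-\eps,\eps]\setminus\{0\}$ be a compact
interval such that $E(\Delta)\ne0$ and $\mu z\le0$ for $z\in\Delta$. Then
\begin{equation}\label{eq:key}
|\mu|+\frac1{\|E(\Delta)\|}\le16\kappa\eps .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta\subset\R_\pm$. Take $f\in E(\Delta)\gH$ with $\|f\|=1$ and put
$a=\pm[f,f]$. By (E1) and \eqref{eq:form}, we have $a>0$ and
$\gt[f]=[Lf,f]\le\eps a$. Since $\mu[f,f]\le0$, inequality \eqref{eq:comp}
gives $(|\mu|+a)^2\le16\kappa\eps a$, and hence
\[
|\mu|+a\le16\kappa\eps .
\]
The bounded operator $T=\pm JE(\Delta)$ is nonnegative in $\gH$, because
$(Tg,g)=\pm[E(\Delta)g,E(\Delta)g]$ for all $g\in\gH$. Consequently
\[
1=\|Tf\|^2\le\|T\|\,(Tf,f)=\|E(\Delta)\|\,a .
\]
The two displayed inequalities give \eqref{eq:key}.
\end{proof}

The main theorem follows by letting $\eps$ tend to $0$.

\begin{theorem}[{Kostenko \cite[Theorem~3.8]{Ko}}]\label{th:main}
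For the $J$-positive operator \eqref{eq:L}, each of the following statements
implies the other two:
\begin{itemize}
\item[$(i)$] the point $0$ is critical for $L$;
\item[$(ii)$] the point $0$ is a singular critical point for $L$;
\item[$(iii)$] $0\in\sigma(L(0))$ and $\int_0^{2\pi}\psi(x)^2\omega(x)\,dx=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We saw in Subsection~\ref{ss:E} that $(ii)$ implies $(i)$. By \eqref{eq:zero},
condition $(iii)$ says that $0\in\sigma(L)$ and $\mu=0$.

Assume $(i)$ or $(iii)$. In both cases $0\in\sigma(L)$, and (E2) provides points
$z_k\in\sigma(L)\setminus\{0\}$ with $z_k\to0$ and $\mu z_k\le0$. Indeed, under
$(i)$ we may choose the sign of $z_k$, and under $(iii)$ the sign does not
matter. Let $\Delta_k$ be the compact interval with endpoints $z_k/2$ and
$2z_k$. Then $E(\Delta_k)\neq0$ by (E1), and Proposition~\ref{prop:key} gives
\[
|\mu|+\frac1{\|E(\Delta_k)\|}\le32\kappa|z_k|\to0 .
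\]
Thus $\mu=0$ and $\|E(\Delta_k)\|\to\infty$, so both $(iii)$ and $(ii)$ hold.
\end{proof}

If $q\equiv0$, then $\lambda_0=0$ and $\psi\equiv1$, and we recover
\cite[Corollary~3.9]{Ko}.

\begin{corollary}\label{cor:q0}
For $q\equiv0$, the point $0$ is a singular critical point of $L$ exactly when
$\omega$ has mean zero.
\end{corollary}

\subsection{The point $\infty$ and similarity}\label{ss:sim}

In this subsection only, we suppose that $\omega$ has constant sign almost
everywhere on some open interval. After a translation, we may take this interval
to be $(-\delta,\delta)$ with $0<\delta<\pi$. Let $L_D$ be the operator
$\frac1\omega(-\frac{d^2}{dx^2}+q)$ in $L^2([0,2\pi],|\omega|)$ with Dirichlet
conditions. The operator $JL_D$ has discrete spectrum, and its form is the
restriction of $\gt[f]+\lambda_0\|f\|^2$ to $H_0^1(0,2\pi)$. Hence $L_D$ is
$J$-positive and $0\in\rho(L_D)$.

We use the criterion of \'Curgus \cite[Section~3]{Cu}: \emph{if $JT$ is
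self-adjoint and positive and $\rho(T)\neq\emptyset$, then $\infty$ is not a
singular critical point of $T$ if and only if some bounded operator $W$ maps the
form domain of $JT$ into itself and satisfies $[Wf,f]\ge c\|f\|^2$ for all $f$,
with $c>0$.} Call such a $W$ \emph{admissible} for $T$. Assembling admissible
operators from local pieces is a familiar method; compare \cite{CL,Ko} and the
localization result in \cite{Py}.

\begin{proposition}\label{prop:inf}
The point $\infty$ is a singular critical point of $L$ if and only if it is a
singular critical point of $L_D$.
\end{proposition}

\begin{proof}
If $h'\in L^2(\R)$, then by \eqref{eq:osc} each of the conditions $uh\in\gH$ and
$h\in L^2(\R)$ is equivalent to $\sum_n|h(2\pi n)|^2<\infty$. Since $u$, $1/u$
and $u'$ are bounded, the form domain of $A$ is $\dom(\gt)=H^1(\R)$.

Take a smooth $2\pi$-periodic function $\chi$ with $0\le\chi\le1$, which
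vanishes near $2\pi\Z$ and equals $1$ outside $(-\delta,\delta)+2\pi\Z$. Then
$(1-\chi^2)J$ is multiplication by a smooth periodic function. For a bounded
operator $V$ in $\gH$ put
\[
\widehat V=\chi V\chi+(1-\chi^2)J .
\]
If $[Vf,f]\ge c\|f\|^2$ for all $f$, then
$[\widehat Vf,f]\ge\min(c,1)\|f\|^2$ for all $f$.

Let $V$ be admissible for $L$. Then the compression of $\widehat V$ to
$L^2([0,2\pi],|\omega|)$ preserves $H_0^1(0,2\pi)$, so it is admissible for
$L_D$. Conversely, let $W$ be admissible for $L_D$, and let $V$ be the
orthogonal sum of its translates to the intervals $I_n$. By the closed graph
theorem, $W$ is bounded in $H_0^1(0,2\pi)$. Hence $V\chi$ preserves $H^1(\R)$,
and $\widehat V$ is admissible for $L$.
\end{proof}

Theorem~\ref{th:main} and Proposition~\ref{prop:inf} together give a similarity
criterion.

\begin{corollary}\label{cor:sim}
Under the assumption of this subsection, $L$ is similar to a self-adjoint
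operator if and only if condition $(iii)$ of Theorem~\ref{th:main} fails and
$\infty$ is not a singular critical point of $L_D$.
\end{corollary}

\begin{remark}
The corollary covers all weights with finitely many sign changes per period. For
such weights, conditions on the turning points that govern the regularity of
$\infty$ for $L_D$ are known from \cite{CL,Fl,Pa,Py}. As in \cite{Ko}, these
finite-interval results are not reproved here. Inserting them in
Corollary~\ref{cor:sim} gives the similarity conditions of
\cite[Theorem~3.10]{Ko}.
\end{remark}

\subsection{An example}\label{ss:ex}

\begin{example}
Let $q\equiv0$ and $|\omega|\equiv1$. Then $u^2\equiv1/(2\pi)$,
$\kappa=4\pi^2$, and $\mu$ is the mean of $\omega$.

If $\mu\ne0$, then $0$ is not critical, and \eqref{eq:key} shows that $L$ has no
spectrum strictly between $0$ and $-\mu/(64\pi^2)$.

If $\mu=0$, then $0$ is a singular critical point, and
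\[
\|E(\Delta)\|\ge\frac1{64\pi^2\eps}
\]
for every compact interval $\Delta\subset[-\eps,\eps]\setminus\{0\}$ with
$E(\Delta)\ne0$. This applies to $-(\sgn\sin x)\,d^2/dx^2$. \'Curgus asked
whether this operator is similar to a self-adjoint one, and the estimate is a
quantitative form of the negative answer given in \cite{Ko}.
\end{example}

\end{document}
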